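\documentclass[a4paper]{article}
\usepackage{mathrsfs, amsmath, amsthm, amssymb, tikz}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\M}{\mathscr{M}}
\newcommand{\G}{\mathscr{G}}
\tikzset{vx/.style={circle, fill, inner sep=1.4pt},
         ox/.style={circle, draw, fill=white, inner sep=2pt}}

\begin{document}
\title{A short proof for planar graphs without\\ normally adjacent short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the plane graphs in which no triangle is normally adjacent to an $8^{-}$-cycle, no $4$-cycle is normally adjacent to a $6^{-}$-cycle, and no two $5$-cycles are normally adjacent. Lu, Rao, Wang and Wang showed that these graphs are $3$-choosable, by proving a precoloring extension theorem for DP-$3$-colorings that are consistent on triangles. We give a short, self-contained proof of their extension theorem in its full form. The proof never modifies an existing matching, derives both reducible configurations from one identification lemma, and uses three discharging rules. In the final section, we locate the one step that needs consistency.

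\medskip
Keywords: DP-coloring; List coloring; Planar graph; Discharging
\end{abstract}

\section{Introduction}
Graphs are finite and simple throughout. A graph is \textbf{$k$-choosable} if, whenever each vertex is given a list of $k$ colors, it has a proper coloring from these lists. A $d$-, $d^{+}$- or $d^{-}$-vertex has degree exactly, at least or at most $d$, and we use the same notation for faces and cycles.

Triangle-free planar graphs are $3$-colorable by Gr\"{o}tzsch's theorem \cite{Gr}, and planar graphs of girth at least five are $3$-choosable by a theorem of Thomassen \cite{Th}. Answering a question of Borodin \cite{Bo}, Dvo\v{r}\'{a}k and Postle \cite{DP} proved that excluding the cycles of lengths $4$ to $8$ also makes a planar graph $3$-choosable. For this purpose they introduced DP-coloring, in which vertices can be identified.

\begin{definition}
A \textbf{$3$-matching assignment} $\M$ for a graph $G$ gives each edge $uv$ a matching $\M_{uv}$, not necessarily perfect, between $\{u\} \times [3]$ and $\{v\} \times [3]$. An \textbf{$\M$-coloring} is a map $\phi\colon V(G) \to [3]$ such that $(u, \phi(u))(v, \phi(v)) \notin \M_{uv}$ for every edge $uv$. The assignment is \textbf{consistent} on a closed walk $x_{0}x_{1}\dots x_{m}$ if $c_{0} = c_{m}$ whenever $(x_{j-1}, c_{j-1})$ is matched with $(x_{j}, c_{j})$ for all $j \in [m]$.
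\end{definition}

Liu and Li \cite{LL} extended the result of Dvo\v{r}\'{a}k and Postle to planar graphs in which no two $8^{-}$-cycles share an edge. Lu, Rao, Wang and Wang \cite{LRWW} went further. Call two cycles \textbf{normally adjacent} if they intersect in exactly one edge and its two ends. Write $\G$ for the class of plane graphs in which no triangle is normally adjacent to an $8^{-}$-cycle, no $4$-cycle to a $6^{-}$-cycle, and no $5$-cycle to a $5$-cycle. Equivalently,
\begin{equation}\label{eq:class}
\text{two normally adjacent cycles have total length at least $11$, and at least $12$ if one is a triangle.}
\end{equation}
Their theorem has six exceptional configurations, which we describe in the terminology of \cite{JKSW}.

\begin{definition}
Let $Q$ be a cycle of a plane graph. A \textbf{claw} of $Q$ is a vertex outside $V(Q)$ together with three edges joining it to $Q$. A \textbf{biclaw} of $Q$ is an edge $uv$ with $u, v \notin V(Q)$, together with two edges from $u$ to $Q$ and two edges from $v$ to $Q$. A claw or biclaw cuts one side of $Q$ into three or four regions, whose boundary cycles are its \textbf{cells} (Figure~\ref{fig:claw}). The cycle $Q$ is \textbf{abnormal} if it has
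\begin{itemize}[nosep]
\item a claw with cells of lengths $(5,6,6)$, $(5,6,7)$, $(6,6,6)$ or $(4,7,7)$, or
\item a biclaw with cells of lengths $(5,6,5,6)$ or $(4,7,4,7)$, the two longer cells containing $uv$.
\end{itemize}
Otherwise $Q$ is \textbf{normal}.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0) circle (1);
\foreach \a in {90,210,330}{\draw (0,0)--(\a:1); \node[vx] at (\a:1) {};}
\node[vx] at (0,0) {};
\begin{scope}[xshift=4cm]
\draw (0,0) circle (1);
\draw (135:1)--(-0.35,0)--(225:1) (45:1)--(0.35,0)--(315:1) (-0.35,0)--(0.35,0);
\foreach \a in {45,135,225,315}{\node[vx] at (\a:1) {};}
\node[vx, label=left:$u$] at (-0.35,0) {};
\node[vx, label=right:$v$] at (0.35,0) {};
\end{scope}
\end{tikzpicture}
\caption{A claw and a biclaw.}
\label{fig:claw}
\end{figure}

These are exactly the six configurations of \cite[Figure 1]{LRWW}. The main theorem of that paper is the following.

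\begin{theorem}[Lu, Rao, Wang and Wang \cite{LRWW}]\label{main}
Let $G \in \G$, and let $\M$ be a $3$-matching assignment for $G$ that is consistent on all closed walks of length three. Suppose that $S \subseteq V(G)$ has at most one vertex or is the vertex set of a normal $12^{-}$-cycle. Then each $\M$-coloring $\phi$ of $G[S]$ extends to an $\M$-coloring of $G$.
\end{theorem}

Given lists of size three, we may number the colors in each list and match equal colors along each edge. This assignment is consistent on all closed walks, so the case $S = \emptyset$ gives the next statement.

\begin{corollary}[\cite{LRWW}]
All graphs in $\G$ are $3$-choosable.
\end{corollary}

The purpose of this paper is to prove Theorem~\ref{main} more simply. The framework, a minimal counterexample with a precolored $12^{-}$-cycle, is that of \cite{DP, LL, LRWW}. The two reducible configurations, and the vertices identified in them, are taken from \cite{LRWW}. The first descends from the tetrad of Borodin, Glebov, Raspaud and Salavatipour \cite{BGRS} through \cite{DP, LL}; the second has a well-known analogue in ordinary coloring, see for instance \cite{DKT}. The simplifications are as follows.
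\begin{itemize}
\item The proofs in \cite{DP, LL, LRWW} maximize the number of edges in the matchings, and then show by recoloring that certain triangles carry perfect matchings. We replace all of this by the remark that two matchings on a consistent triangle can be merged into one. We also need no theorem on covers of cycles.
\item We induct only on the number of uncolored vertices. Precolored vertices can then be added for free, and the case $|S| \leq 1$ takes a few lines.
\item The precolored cycle is absorbed into the initial charges of the faces, so its vertices take no part in the discharging. One formula handles all faces that meet it, and one count handles all remaining $9^{+}$-faces. Three rules replace the eight rules of \cite{LRWW} and their subcases.
\end{itemize}
The separate theorem of \cite{LRWW} on partitions into an independent set and a forest is not considered here.

Section~\ref{sec:proof} contains the proof of Theorem~\ref{main}, and Section~\ref{sec:final} discusses the consistency hypothesis. We end this section with some notation and two elementary tools.

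The length of a path or cycle $P$ is $|P|$, and $P[x, y]$ is the subpath of a path $P$ between $x$ and $y$. Bounded faces are called \textbf{inner}, and two faces are \textbf{adjacent} if they share an edge. An edge is \textbf{straight} if its matching pairs only equal colors. Renaming the colors at a vertex, in both $\M$ and $\phi$, affects neither consistency nor extendability. As observed in \cite{DP}, if each edge of a tree carries a matching, then we can make all these matchings pair only equal colors by renaming outward from a root.

\begin{lemma}\label{basic}
The following hold in every graph of $\G$.
\begin{enumerate}[label=(\alph*), nosep]
\item Every $8^{-}$-cycle is induced, and an edge of a triangle lies on no other $8^{-}$-cycle.
\item Every $12^{-}$-cycle with a claw or a biclaw is abnormal.
\item An abnormal cycle has length $11$ or $12$, and none of its edges lies in a triangle.
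\end{enumerate}
\end{lemma}
\begin{proof}
(a) A chord of an $8^{-}$-cycle would give two normally adjacent cycles of total length at most $10$. Hence another $8^{-}$-cycle through an edge of a triangle would miss the third vertex, contrary to \eqref{eq:class}.

(b) Let $Q$ be the cycle. The cells of a claw are pairwise normally adjacent and have total length $|Q| + 6 \leq 18$, so \eqref{eq:class} leaves only the four listed triples. The cells of a biclaw have total length $|Q| + 10 \leq 22$, and each of the two cells containing $uv$ is normally adjacent to each of the other two. By \eqref{eq:class}, each of these four pairs has total length exactly $11$, and no cell is a triangle. So the two cells containing $uv$ are normally adjacent and have the same length, which must be $6$ or $7$.

(c) The length is determined by the cells, and each edge of the cycle lies on a cell of length $4$ to $7$. Apply (a).
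\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
Suppose that the theorem fails, and choose a counterexample $(G, S, \M, \phi)$ in which the number $n = |V(G) \setminus S|$ of uncolored vertices is minimum. Clearly $n \geq 1$. From now on, a coloring means an $\M$-coloring.

\begin{lemma}\label{single}
The theorem holds for every instance with at most one precolored vertex and at most $n$ uncolored vertices.
\end{lemma}
\begin{proof}
Isolated vertices can be ignored, so we may assume that some edge $uv$ contains the precolored vertex, if there is one. Extend the precoloring to $u$ and $v$. Draw a new $u$--$v$ path of length $8$ alongside $uv$, give its edges empty matchings, and color its inner vertices arbitrarily. Every new cycle has length at least $9$, so the graph stays in $\G$ and gains no triangle. We now have a precolored $9$-cycle, which is normal, and fewer than $n$ uncolored vertices. By minimality, the coloring extends.
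\end{proof}

Thus $S = V(C)$ for a normal $12^{-}$-cycle $C$. Deleting the chords of $C$ leaves a counterexample, so we assume that $C$ is induced. If both sides of $C$ contained vertices, then $\phi$ would extend to each side by minimality. Hence we may assume that $C$ bounds the outer face. A vertex is \textbf{internal} if it is not on $C$, and a face is \textbf{internal} if all its vertices are. Since $C$ is induced, every other cycle contains an internal vertex.

\begin{lemma}\label{structure}
\mbox{}
\begin{enumerate}[label=(\alph*), nosep]
\item Every internal vertex has degree at least three.
\item $G$ is $2$-connected, so each face is bounded by a cycle.
\item If a $12^{-}$-cycle $Q \neq C$ has a vertex inside it, then $Q$ is abnormal, with a claw or biclaw drawn inside it. In particular, every $8^{-}$-cycle other than $C$ bounds an inner face.
\item No two inner faces share two consecutive edges. Two adjacent inner faces have total degree at least $11$, and at least $12$ if one is a $3$-face.
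\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise, delete the vertex, extend $\phi$ by minimality, and color that vertex last.

(b) Otherwise $G = G_{1} \cup G_{2}$, where $C \subseteq G_{1}$, the two subgraphs share at most one vertex, and $G_{2}$ has a vertex not in $G_{1}$. Extend $\phi$ to $G_{1}$ by minimality, and then to $G_{2}$ by Lemma~\ref{single}.

(c) By minimality, $\phi$ extends to the graph obtained by deleting the vertices inside $Q$. There are fewer than $n$ of these, as $Q$ contains an internal vertex. If $Q$ were normal in the subgraph drawn on and inside $Q$, then minimality would extend the coloring of $Q$ to that subgraph as well. The last assertion follows from Lemma~\ref{basic}(a) and (c).

(d) The vertex between two consecutive common edges would be an internal $2$-vertex, contrary to (a). Now suppose that inner faces $f$ and $g$ share an edge $xy$ and violate the degree bound. By Lemma~\ref{basic}(a), their boundaries are induced and neither is a triangle. By \eqref{eq:class}, they have a third common vertex $z$. No such vertex is adjacent to $x$ or $y$, since it would give two consecutive common edges. Hence neither face is a $4$-face, and so $f = [xyazb]$ and $g = [xya'zb']$ with $a, b, a', b'$ distinct. The union of the two boundaries has four faces, namely $f$, $g$ and two regions bounded by the $4$-cycles $yaza'$ and $xbzb'$. One of these two regions is bounded, and its boundary is not $C$ because $f$ lies outside it. By (c) it is an inner face of $G$. But it shares two consecutive edges with $f$, a contradiction.
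\end{proof}

\begin{lemma}\label{two}
Every inner $4^{+}$-face has at least two internal vertices.
\end{lemma}
\begin{proof}
Suppose that $v$ is the only internal vertex of an inner $k$-face $f$, where $k \geq 4$. The boundary of $f$ consists of a path $avb$ and one $a$--$b$ arc of $C$. The other arc forms with $avb$ a cycle $Q$ of length $|C| + 4 - k \leq 12$. By Lemma~\ref{basic}(b), $C$ has no claw and no biclaw. So a third neighbor of $v$ lies inside $Q$, and by Lemma~\ref{structure}(c), $Q$ has a claw or biclaw inside it. This is attached to $v$, since otherwise it would be a claw or biclaw of $C$.

If it is a claw, then its center and $v$ yield a biclaw of $C$, a contradiction. If it is a biclaw, then $|Q| = 12$ and so $k = 4$. Moreover, $v$ lies on a cell of length $4$ or $5$, and this cell contains $va$ or $vb$. By Lemma~\ref{structure}(c), the cell bounds an inner face adjacent to $f$, contrary to Lemma~\ref{structure}(d).
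\end{proof}

The next lemma provides the identification for both reducible configurations.

\begin{lemma}\label{identify}
Let $H$ be a subgraph of $G$ containing $C$, and let $x, y$ be distinct vertices of $H$ that are joined in $G$ by a path whose inner vertices are not in $H$. Suppose that
\begin{enumerate}[label=(\roman*), nosep]
\item each $x$--$y$ path in $H$ of length at most $8$ has length at least $7$ and has no edge in a triangle, and
\item any two $x$--$y$ paths in $H$ of length $7$ share at least two inner vertices.
\end{enumerate}
Then $\phi$ extends to a coloring of $H$ in which $x$ and $y$ have the same color.
\end{lemma}
\begin{proof}
Obtain a plane graph $G'$ from $H$ by identifying $x$ and $y$ into a vertex $z$, each edge keeping its matching. By (i), $G'$ is simple, and $x$ and $y$ are not both on $C$, so $C$ is still a cycle. Every cycle of $G'$ comes from a cycle of $H$ or from an $x$--$y$ path of $H$. Call those of the second kind \emph{new}. By (i), there is no new $6^{-}$-cycle, and no new $8^{-}$-cycle shares an edge with a triangle. Hence $G' \in \G$, and the assignment is still consistent on closed walks of length three.

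Suppose that $C$ has a chord or is abnormal in $G'$. Let $K$ be the union of $C$ with the chord, claw or biclaw. Every edge of $K - E(C)$ lies on two normally adjacent cycles of $K$ of total length at most $14$. As $C$ is induced and normal in $H$, the graph $K$ has edges at $z$ coming from both $x$ and $y$. The edges of $C$ at $z$, if any, come from the same vertex. So $z$ has degree three in $K$, and some edge $e \notin E(C)$ at $z$ comes from one of $x, y$ while the other two edges at $z$ come from the other. The two cycles through $e$ are therefore new, and both have length $7$. By (ii) they share at least three vertices, so they are not normally adjacent, a contradiction.

Thus $C$ is induced and normal in $G'$, and $\phi$ extends to $G'$ by minimality.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (-0.5,0)--(4.5,0) (1,0)--(1.5,0.85)--(2,0) (3,0)--(3,0.85) (4,0)--(4,0.45);
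\node[ox, label=below:$w_{0}$] at (0,0) {};
\foreach \j in {1,2,3,4}{\node[vx, label=below:$w_{\j}$] at (\j,0) {};}
\node[vx, label=above:$w$] at (1.5,0.85) {};
\node[ox, label=above:$w'$] at (3,0.85) {};
\node at (2,-0.95) {$f$};
\begin{scope}[xshift=8.5cm, yshift=-0.1cm]
\draw (162:0.8)--(90:0.8)--(18:0.8)--(306:0.8)--(234:0.8)--cycle;
\foreach \a in {162,90,18}{\draw (\a:0.8)--(\a:1.5);}
\foreach \a in {306,234}{\draw (\a:0.8)--(\a:1.15);}
\node[vx, label=below left:$v_{1}$] at (162:0.8) {};
\node[vx, label=right:$v_{2}$] at (90:0.8) {};
\node[ox, label=below right:$v_{3}$] at (18:0.8) {};
\node[vx, label=right:$v_{4}$] at (306:0.8) {};
\node[vx, label=left:$v_{5}$] at (234:0.8) {};
\node[ox, label=left:$u_{1}$] at (162:1.5) {};
\node[vx, label=right:$u_{2}$] at (90:1.5) {};
\node[vx, label=right:$u_{3}$] at (18:1.5) {};
\node at (0,0) {$f$};
\end{scope}
\end{tikzpicture}
\caption{The configurations of Lemmas~\ref{tetrad} and~\ref{smallface}. The two white vertices are identified.}
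\label{fig:red}
\end{figure}

\begin{lemma}\label{tetrad}
Let $w_{0}, \dots, w_{4}$ be consecutive vertices of an inner $9^{+}$-face $f$. If $w_{1}, \dots, w_{4}$ are internal $3$-vertices, then $w_{1}w_{2}$ is not on a $3$-face.
\end{lemma}
\begin{proof}
Suppose that $T = [ww_{1}w_{2}]$ is a $3$-face, and let $w'$ be the third neighbor of $w_{3}$ (Figure~\ref{fig:red}). The faces $T$ and $f$ do not share two consecutive edges, and $w_{1}w_{2}$ lies on no $8^{-}$-cycle but the boundary of $T$. Hence $w_{0}, \dots, w_{4}, w, w'$ are distinct. Put $H = G - \{w_{1}, w_{2}, w_{3}, w_{4}\}$.

Suppose that $H$ has a $w_{0}$--$w'$ path $P$ with $|P| \leq 8$. If $w$ is on $P$, then the cycles $P[w_{0}, w] \cup ww_{1}w_{0}$ and $P[w, w'] \cup w'w_{3}w_{2}w$ each contain an edge of $T$ and have total length at most $13$, contrary to Lemma~\ref{basic}(a). If $w$ is not on $P$, then the $12^{-}$-cycle $P \cup w_{0}w_{1}w_{2}w_{3}w'$ separates $T$ from $f$, and hence $w$ from $w_{4}$. It is normal by Lemma~\ref{basic}(c), contrary to Lemma~\ref{structure}(c). So no such path exists, and Lemma~\ref{identify} applies to $w_{0}$ and $w'$.

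Pair a color at $w_{1}$ with a color at $w_{2}$ if they are matched in $\M_{w_{1}w_{2}}$, or if both are matched with the same color at $w$. The resulting relation $\sigma$ is a union of two matchings, and \emph{it is itself a matching}. Indeed, a color at $w_{1}$ with two different partners would violate consistency on $w_{2}w_{1}ww_{2}$, and the same argument applies at $w_{2}$. Rename colors along the path $w_{0}w_{1}w_{2}w_{3}w'$ so that its edges are straight and $\sigma$ pairs only equal colors.

Now extend $\phi$ to $H$ so that $w_{0}$ and $w'$ have the same color $a$. Color $w_{4}$, which has at most two colored neighbors, and then give $w_{3}$ an available color $b \neq a$. If $w$ forbids a color at $w_{1}$ and a color at $w_{2}$, then these are paired by $\sigma$ and so are equal. Thus there are two colors that $w$ forbids at neither vertex. Since $a \neq b$, we can give one of them to $w_{1}$ and the other to $w_{2}$ so that $w_{1}$ avoids $a$ and $w_{2}$ avoids $b$. This colors $G$, a contradiction.
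\end{proof}

\begin{lemma}\label{smallface}
Every internal $4$- or $5$-face has a $4^{+}$-vertex.
\end{lemma}
\begin{proof}
Suppose that $f = [v_{1}\dots v_{l}]$, with $l \in \{4, 5\}$, has only internal $3$-vertices, and let $u_{j}$ be the third neighbor of $v_{j}$. By Lemma~\ref{basic}(a), no $u_{j}$ is on $f$, and $u_{2} \notin \{u_{1}, u_{3}\}$. Obtain $H$ from $G$ by deleting all vertices of $f$ except $v_{3}$. Let $P$ be a $u_{1}$--$v_{3}$ path in $H$ with $|P| \leq 8$.

If $u_{2}$ is not on $P$, then the $11^{-}$-cycle $P \cup v_{3}v_{2}v_{1}u_{1}$ separates $u_{2}$ from $v_{4}$, so it is abnormal. By Lemma~\ref{basic}(c), $|P| = 8$ and no edge of $P$ is in a triangle. If $u_{2}$ is on $P$, then the cycles $P[u_{1}, u_{2}] \cup u_{2}v_{2}v_{1}u_{1}$ and $P[u_{2}, v_{3}] \cup v_{3}v_{2}u_{2}$ are normally adjacent to the boundary of $f$, and their total length is $|P| + 5 \leq 13$. So each has length $6$ or $7$. Hence $|P| \geq 7$, and again no edge of $P$ is in a triangle. In particular, if $|P| = 7$, then $u_{2}$ and $u_{3}$ are inner vertices of $P$. Thus Lemma~\ref{identify} applies to $u_{1}$ and $v_{3}$.

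Make the edges $u_{1}v_{1}$, $v_{1}v_{2}$, $v_{2}v_{3}$, $v_{2}u_{2}$ straight, and extend $\phi$ to $H$ so that $u_{1}$ and $v_{3}$ have the same color $a$. If $u_{2}$ also has color $a$, then color $v_{4}, \dots, v_{l}, v_{1}, v_{2}$ in this order. Otherwise, uncolor $v_{3}$, give $a$ to $v_{2}$, and color $v_{3}, \dots, v_{l}, v_{1}$ in this order. In both cases each vertex of the sequence but the last has at most two colored neighbors at its turn, and the last is joined by straight edges to two vertices of color $a$. This colors $G$, a contradiction.
\end{proof}

We turn to the discharging. A \textbf{spoke} is an edge with exactly one end on $C$. For an inner face $f$, let $s(f)$ be the number of its spokes and $m(f)$ the number of its edges on $C$. Only internal vertices $v$ and inner faces $f$ carry charge, and we set
\[
\mu(v) = 2\deg(v) - 6, \qquad \mu(f) = \deg(f) - 6 + s(f) - \tfrac{1}{2}m(f).
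\]
By Euler's formula, the sum of $2\deg(v) - 6$ over all vertices and $\deg(f) - 6$ over all faces is $-12$. If $G$ has $p$ spokes, then the vertices of $C$ contribute $2p - 2|C|$ to this sum, and the outer face contributes $|C| - 6$. Since $\sum s(f) = 2p$ and $\sum m(f) = |C|$, the total charge is
\begin{equation}\label{eq:total}
-12 - (2p - 2|C|) - (|C| - 6) + 2p - \tfrac{1}{2}|C| = \tfrac{1}{2}|C| - 6 \leq 0.
\end{equation}

An inner face is \textbf{small} if it is a $5^{-}$-face, and \textbf{large} otherwise. No two small faces are adjacent, by Lemma~\ref{structure}(d). For a large face $f$, consider the subgraph formed by the edges that $f$ shares with small faces, and call its components the \textbf{segments} of $f$. A segment is a path with two ends, unless it is the whole boundary of $f$. Charge moves by the following rules.

\begin{enumerate}[label=\textbf{R\arabic*.}]
\item An internal $4^{+}$-vertex $v$ gives $1$ to each incident small face, and $\frac{1}{2}$ to each large face that has a segment ending at $v$.
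\item If an internal $3$-vertex is on a $3$-face (respectively, a $4$-face) $g$, then each of the other two faces at this vertex gives $\frac{1}{2}$ (respectively, $\frac{1}{6}$) to $g$.
\item If a spoke is on a $3$-face $g$, then the other face at this spoke gives $\frac{1}{4}$ to $g$.
\end{enumerate}

Let $\mu'$ be the final charge. A $3$-face receives $1$ at each of its internal vertices, and a $4$-face receives at least $\frac{1}{3}$ at each. By Lemma~\ref{structure}(d), only $9^{+}$-faces give to $3$-faces, and only $7^{+}$-faces give to $4$-faces. Also, a face gives at most once at each internal $3$-vertex.

\begin{lemma}\label{vertices}
Every internal vertex has nonnegative final charge.
\end{lemma}
\begin{proof}
A $3$-vertex keeps its charge $0$. If a $4$-vertex is on two small faces, then they are opposite, no segment ends at the vertex, and it gives $2$. Any other $4$-vertex gives at most $1 + 2 \cdot \frac{1}{2} = 2$. A vertex of degree $d \geq 5$ is on at most $\frac{d}{2}$ small faces, so it gives at most $\frac{3d}{4} \leq 2d - 6$.
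\end{proof}

\begin{lemma}\label{internalfaces}
Every internal face has nonnegative final charge.
\end{lemma}
\begin{proof}
Let $f$ be an internal $k$-face, so that $\mu(f) = k - 6$ and R3 does not involve $f$. A $3$-face receives $3$. By Lemma~\ref{smallface}, a $4$-face receives at least $1 + 3 \cdot \frac{1}{3} = 2$, and a $5$-face receives at least $1$. A $6$-face gives nothing.

Let $k \geq 7$. A $3$-vertex is on at most one small face, so $f$ gives only at ends of its segments, at most $\frac{1}{2}$ at each. It receives $\frac{1}{2}$ at each end that is a $4^{+}$-vertex. Hence $f$ has a net loss only on segments whose two ends are $3$-vertices. Let $t$ be the number of these segments; they are disjoint, so $t \leq \lfloor k/2 \rfloor$. If $k \in \{7, 8\}$, then $f$ loses at most $\frac{t}{3} \leq k - 6$.

If $k \geq 9$, then $f$ loses at most $t$, so we may assume that $t \geq k - 5$. Then $2t \geq 2k - 10 \geq k - 1$, so all vertices of $f$ but at most one are ends of these $t$ segments. Therefore $f$ has at most one $4^{+}$-vertex, and at least $t - 1$ of these segments are single edges. In one of the two directions around $f$, such an edge is followed by two more $3$-vertices, so by Lemma~\ref{tetrad} it is not on a $3$-face. Thus $f$ loses at most $1 + \frac{t - 1}{3} \leq \frac{k + 4}{6} \leq k - 6$.
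\end{proof}

\begin{lemma}\label{boundaryfaces}
Every inner face with a vertex on $C$ has nonnegative final charge, and this charge is positive if the face is large.
\end{lemma}
\begin{proof}
Let $f$ be such a $k$-face, with $i$ internal vertices and $s$ spokes. Then $i \geq 1$ and $s \geq 2$, and $i \geq 2$ when $k \geq 4$ by Lemma~\ref{two}. Counting the ends on $C$ of the edges of $f$ gives $2(k - i) = 2m(f) + s$. Hence
\[
\mu(f) = \frac{k + i}{2} + \frac{5s}{4} - 6 \geq \frac{k + i - 7}{2}.
\]
The rules now give
\[
\begin{array}{ll}
\mu'(f) \geq -\frac{3}{2} + 1 + 2 \cdot \frac{1}{4} = 0 & \text{if } k = 3,\\[4pt]
\mu'(f) \geq -\frac{1}{2} + 2 \cdot \frac{1}{3} > 0 & \text{if } k = 4,\\[4pt]
\mu'(f) \geq \mu(f) \geq 0 & \text{if } k = 5,\\[4pt]
\mu'(f) \geq \mu(f) - \frac{i}{6} \geq \frac{k - 7}{2} + \frac{i}{3} > 0 & \text{if } 6 \leq k \leq 8,\\[4pt]
\mu'(f) \geq \mu(f) - \frac{i}{2} - \frac{s}{4} = \frac{k}{2} + s - 6 > 0 \quad & \text{if } k \geq 9.
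\end{array}
\]
This proves the lemma.
\end{proof}

Since $G$ is connected and has an internal vertex, it has a spoke. The two faces at this spoke are inner and adjacent, so one of them is large. By Lemmas~\ref{vertices}--\ref{boundaryfaces}, the total charge is positive. This contradicts \eqref{eq:total} and proves Theorem~\ref{main}. \qed

\section{Final discussion}\label{sec:final}
Apart from being passed on to smaller instances, consistency is used only once, to show that $\sigma$ is a matching in Lemma~\ref{tetrad}. Its effect is that the triangle acts like a single edge between $w_{0}$ and $w_{3}$: for each color of $w_{0}$, at most one color of $w_{3}$ can block the extension to $w_{1}$ and $w_{2}$, whatever the color of $w$. For straight perfect matchings, this property is stated explicitly by Jin, Kang and Zhu \cite{JKZ}.

The property fails without consistency. Let $w_{0}w_{1}$, $w_{1}w_{2}$, $w_{2}w_{3}$ and $ww_{1}$ carry the identity matching, and let the matching on $ww_{2}$ exchange $1$ and $2$ and fix $3$. Then neither of the colorings $(1, 3, 1)$ and $(1, 2, 2)$ of $(w_{0}, w, w_{3})$ extends. Using many more reducible configurations, Jin, Kang and Zhu \cite{JKZ} removed the consistency hypothesis for planar graphs with no cycle of length $4$, $6$ or $8$. The corresponding question for the whole class was raised in \cite{LRWW}, and our argument does not settle it.

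\begin{problem}
Does every graph in $\G$ have an $\M$-coloring for every $3$-matching assignment $\M$?
\end{problem}

\end{document}
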